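# SOLITONIC-EXCHANGE SURFACE DIFFUSION WITHOUT ADJUSTABLE PARAMETERS

Claude

*Autonomous unpublished manuscript*

**Abstract.** An extra atom on a complete adlayer can hop over the layer, or enter it and travel as a kink. Braun, Dauxois and Peyrard described the resulting mass diffusion by a phenomenological formula with two fitted constants, the kink mass and the thermal slope of the kink friction. We derive the diffusion coefficient from the many-body Langevin equations with inertia, at any fixed friction, under explicit assumptions on the potential energy surface. The relative error is proved to be $O(T)$ for hopping and $O(T^2)$ for the kink. The kink mass is an equilibrium average, and the thermal friction is an explicit sum over pairs of vibrational modes. The lattice is treated as discrete, and the Peierls–Nabarro barrier may be comparable to $T$.

## I. INTRODUCTION

Mass transport on a crystal surface need not be carried by the atoms that lie on top of it. In simulations of Cu on Cu(100), Black and Tian [1] saw an adatom enter the top layer and launch a compression along an atomic row. Such surface crowdions were later studied on strained copper [2].

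Braun, Dauxois and Peyrard (BDP) [3] explained the process with a generalized Frenkel–Kontorova (FK) model. In its ground state (gs) the extra atom lies in the second layer. In a metastable state (ms) it forms a very mobile kink in the first layer. BDP described their simulations by

$$
D=\rho_{gs}D_{act}+\rho_{ms}D_{kink},\qquad D_{kink}=\frac{T}{m_{kink}(\eta+\alpha T)}. \tag{1}
$$

Here $\rho_{gs}$ and $\rho_{ms}$ are occupation probabilities, $\eta$ is the atomic friction and $D_{act}$ is a one-dimensional Kramers estimate. The two-state description was assumed. The constants $m_{kink}$ and $\alpha$ were fitted, and $\alpha$ was regarded as beyond analytical calculation.

Several parts of this problem have been treated separately. Formal perturbation theory gives the $T^2$ term in the diffusion of a continuum sine-Gordon kink [4]. For defects in a discrete Hamiltonian crystal, Swinburne and Dudarev [5] calculated the phonon drag by a projection method, assuming a separation of time scales and dropping some velocity-dependent forces. Limit theorems give the leading-order motion along a manifold of minima [6]. The Kramers–Langer rate [7] has been proved for inertial dynamics [8]. For the FK diffusion coefficient itself, Swinburne [9] derived strict bounds for an overdamped, harmonically coupled chain. These bounds have different activation energies at low temperature, and he left inertia and general interactions open.

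Our aim is to determine $D$ with inertia and general interactions, with a controlled error small enough to resolve the thermal friction of the kink. We prove Eq. (1) and obtain expressions for all its coefficients. To our knowledge, the formula for $\alpha$ at arbitrary friction and the error bound are new.

Section II defines the model, and Sec. III describes its potential energy surface. Section IV gives two estimates valid at every temperature. The main theorem is stated and proved in Sec. V and discussed in Sec. VI. Section VII concludes.

## II. MODEL

As in Ref. [3], $N=M+1$ atoms with coordinates $(x_i,y_i)$ lie on a ring of $M$ substrate wells of period $a$. The atomic mass and Boltzmann's constant are set to one. The configuration $q\in\mathbb R^n$, $n=2N$, obeys

$$
dq=p\,dt,\qquad dp=-\nabla V\,dt-\eta p\,dt+\sqrt{2\eta T}\,dW. \tag{2}
$$

The Morse adsorption potential is bounded at large $y$, so desorption must be excluded for an equilibrium state to exist. We close the $y$ axis into a circle far from the surface, and smooth the pair potential at contact and at its cutoff. Then $V$ is smooth and periodic. Its particular form will not be used.

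Mass transport is measured by $X=\sum_i x_i=e\cdot q$, which changes by $a$ when the extra atom or the kink advances by one site. We write $v=e\cdot p$ and

$$
D=\lim_{t\to\infty}\frac{\langle[X(t)-X(0)]^2\rangle}{2t}.
$$

Let $\Omega$ be the configuration space modulo the periods, the permutations of atoms and the common shift by $a$. Functions and fields on $\Omega$ are understood to respect these symmetries. Their integrals are fixed multiples of integrals over a torus, so integration by parts produces no boundary terms. The function $X$ is multivalued on $\Omega$, and we call $\oint dX$ the *winding* of a closed curve.

Brackets denote Gibbs averages, and $Z=\int_\Omega e^{-V/T}dq$.

## III. QUASI-ADIABATIC TRAJECTORIES

BDP found a ground state, a hopping path with barrier $\varepsilon_{act}$, and an almost flat kink valley at energy $\varepsilon_{ms}$. Their two parameter sets give $(\varepsilon_{ms},\varepsilon_{act})=(0.755,\,2.364)$ and $(3.014,\,2.055)$. The Peierls–Nabarro (PN) barrier was below $10^{-5}$ in both.

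We separate the PN corrugation by writing

$$
V=V_0+Tw .
$$

Here $V_0$ is fixed. The smooth function $w$ may depend on $T$, provided that it and each of its derivatives remain bounded. It vanishes near the ground state and near the hopping path. The PN barrier may thus range from zero to a fixed multiple of $T$.

We make four assumptions.

**(A)** $V_0$ has a unique absolute minimum in $\Omega$, of value zero, with positive definite Hessian $H_{gs}$.

**(B)** There is a smooth simple closed curve $\Gamma$ of winding $a$ on which $V_0=\varepsilon_{ms}$ and $\nabla V_0=0$. The Hessian is positive definite in the directions normal to $\Gamma$.

**(C)** There is a nondegenerate saddle $q_b$ of energy $\varepsilon_{act}$, whose Hessian $H_b$ has one negative eigenvalue $-\omega_b^2$ with unit eigenvector $e_b$. In a small box around it we use Morse coordinates,

$$
V_0=\varepsilon_{act}-\tfrac12\omega_b^2\xi^2+\tfrac12|\zeta|^2,\qquad \nabla\xi=\partial_\xi q=e_b\ \text{ at }q_b. \tag{3}
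$$

The oriented $\xi$ axis continues to a smooth simple closed curve $\Gamma_{act}$ of winding $a$, disjoint from $\Gamma$, on which $V_0<\varepsilon_{act}$ except at $q_b$.

**(D)** There is no equally easy third pathway. Precisely, fix a thin tube $\mathcal T$ around $\Gamma$ and put $E_c=\min(\varepsilon_{ms},\varepsilon_{act})$. For some $E_*>E_c$, every closed curve in $\{V_0<E_*\}$ that avoids $\mathcal T$ and the disc $\xi=0$ has zero winding.

No two atoms coincide in the configurations of (A)–(C). Since $M$ and $N$ are coprime, the symmetries act freely there, and $\Omega$ is a manifold near them.

Parametrize $\Gamma$ by arc length $s$, and let a prime denote $d/ds$. Let $\tau=\Gamma'$ and $H(s)=\nabla^2V_0(\Gamma(s))$. The eigenvalues of $H$ are $\omega_0^2=0$, with eigenvector $\tau$, and $\omega_1^2,\dots,\omega_{n-1}^2>0$. Matrix elements refer to an orthonormal eigenbasis at the given $s$. In particular, the elements $H'_{jk}$ of $dH/ds$ are the cubic force constants coupling the kink translation to modes $j$ and $k$. Define

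$$
h(s)=\frac{e^{-w(\Gamma(s))}}{\omega_1\cdots\omega_{n-1}},\qquad U(s)=c_0\int_0^s\frac{ds_1}{h(s_1)},\qquad c_0=\frac{a}{\oint ds/h}, \tag{4}
$$

$$
\sigma_{jk}=\omega_j^2+\omega_k^2,\qquad \Delta_{jk}=\omega_k^2-\omega_j^2,\qquad d_{jk}=\Delta_{jk}^2+2\eta^2\sigma_{jk},
$$

$$
B_{00}=-h'/h,\qquad B_{jk}=-H'_{jk}/\sigma_{jk}\quad\text{for }(j,k)\ne(0,0). \tag{5}
$$

The numbers $\sigma_{jk}$ and $\Delta_{jk}$ are the eigenvalues of the commuting maps $C\mapsto CH\pm HC$. These maps are smooth in $s$, and $\sigma$ and $d$ are invertible on the orthogonal complement of $\tau\tau^{\mathsf T}$. Hence $B$, and the similar matrices defined below, are smooth even where frequencies cross.

Write the points of $\mathcal T$ as $q=\Gamma(s)+z$ with $z\perp\tau$. Our collective coordinate for the kink is

$$
u(q)=U(s)+\tfrac12U'(s)\,z\cdot B(s)z. \tag{6}
$$

It increases by $a$ in one circuit, so $u-X$ is single valued. Differentiating $H\tau=0$ gives $H'\tau=-H\tau'$. Therefore $H'_{00}=0$ and $B_{j0}=(\tau')_j$ for $j\ge1$, and

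$$
HB+BH=-H',\qquad U'B\tau=(U'\tau)'. \tag{7}
$$

Equations (6) and (7) show that $\nabla u=U'\tau$ and $\nabla^2u=U'B$ on $\Gamma$.

Let $\rho_{ms}$ be the Gibbs probability of $\mathcal T$, and $\rho_{gs}$ that of a small fixed neighborhood of the ground state. Laplace's method gives, with relative errors $O(T)$,

$$
Z\rho_{gs}\simeq\frac{(2\pi T)^{n/2}}{\sqrt{\det H_{gs}}},\qquad Z\rho_{ms}\simeq(2\pi T)^{(n-1)/2}e^{-\varepsilon_{ms}/T}\oint h\,ds. \tag{8}
$$

Let $\langle\cdot\rangle_{ms}$ be the average conditioned on $\mathcal T$. To leading order, $s$ has density proportional to $h$, and $z$ is Gaussian with covariance $TH_\perp^{-1}$, where $H_\perp$ is the normal block of $H$. Terms of odd degree $2k-1$ in $z$ have mean $O(T^k)$.

We define the kink mass by the equilibrium average

$$
\frac1{m_{kink}}=\langle|\nabla u|^2\rangle_{ms}. \tag{9}
$$

It does not depend on $\eta$, and $m_{kink}=a^{-2}\oint h\,ds\oint ds/h+O(T)$.

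## IV. LANGEVIN DYNAMICS

The generator of Eq. (2) is

$$
L=p\cdot\nabla_q-\nabla V\cdot\nabla_p+\eta\,(T\nabla_p^2-p\cdot\nabla_p).
$$

Let $\mathcal C$ be the class of smooth functions of $q\in\Omega$ and $p$ that grow at most polynomially in $p$, together with all their derivatives. We use one standard result [10]. For smooth periodic $V$ and $\eta,T>0$, the equation $-L\phi=v$ has a solution in $\mathcal C$, unique up to a constant, and $D=\langle v\phi\rangle$.

Let $\Pi$ be the Maxwell average over $p$ at fixed $q$. Write $\bar f=f-\Pi f$ and $f^*(q,p)=f(q,-p)$.

The first lemma shows that an approximate solution determines $D$ with a quadratic error, provided that it conserves the mass current exactly. This use of conserved currents follows the Dirichlet and Thomson principles for nonreversible diffusions [11]. Approximate solutions of $-L\phi=v$ have also been used as numerical control variates [12].

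**Lemma 1.** *Let $\psi\in\mathcal C$ satisfy*

$$
\operatorname{div}\big[e^{-V/T}\,\Pi(p\psi)\big]=0. \tag{10}
$$

*Put $r=v+L\psi$ and $\mathcal D[\psi]=\langle v\bar\psi\rangle-\langle\bar\psi^*r\rangle$. Then*

$$
|D-\mathcal D[\psi]|\le\langle r^2\rangle/\eta .
$$

*If $r$ is odd in $p$, then also $D\ge\mathcal D[\psi]$.*

*Proof.* Gaussian integration by parts gives $\Pi r=e^{V/T}\operatorname{div}[e^{-V/T}\Pi(p\psi)]=0$. The difference $\delta=\phi-\psi$ solves $-L\delta=r$. By the Gaussian Poincaré inequality,

$$
\eta\langle\bar\delta^2\rangle\le\eta T\langle|\nabla_p\delta|^2\rangle=\langle\delta r\rangle=\langle\bar\delta r\rangle .
$$

Hence $\langle\bar\delta^2\rangle\le\langle r^2\rangle/\eta^2$.

Reversing the momenta turns $L$ into its adjoint, so $L^\dagger\phi^*=v$. Thus $\langle v\delta\rangle=\langle\phi^*L\delta\rangle=-\langle\phi^*r\rangle$, and

$$
D=\mathcal D[\psi]-\langle\bar\delta^*r\rangle .
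$$

The Cauchy–Schwarz inequality gives the bound. If $r$ is odd, then $-\langle\bar\delta^*r\rangle=\langle\delta r\rangle\ge0$. ∎

No mixing rate enters this estimate. This matters because exchange between the two layers is exponentially slow.

We next choose $\psi$ quadratic in $p$, as in Brinkman's Hermite expansion [13]. Our conventions are $(\nabla b)_{ij}=\partial_jb_i$ and $(\operatorname{div}S)_i=\sum_j\partial_jS_{ij}$. The squared norm of a tensor is the sum of its squared components.

**Lemma 2.** *Let $f-X$ be a smooth function on $\Omega$, and let $b$ be a smooth field with $\operatorname{div}(e^{-V/T}b)=0$. Let $S$ be the symmetric part of $\nabla b$, and put*

$$
R=\nabla f-b+\eta^{-2}(T\operatorname{div}S-S\nabla V),
$$

$$
\mathcal B[b]=2\langle e\cdot b\rangle-\langle|b|^2\rangle-T\eta^{-2}\langle|S|^2\rangle .
$$

*Then, for all $T,\eta>0$,*

$$
0\le\frac{\eta D}{T}-\mathcal B[b]\le\langle|R|^2\rangle+\frac{3T^2}{2\eta^4}\langle|\nabla S|^2\rangle. \tag{11}
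$$

*Proof.* Take

$$
\psi=f-X+\frac{b\cdot p}{\eta}+\frac{p\cdot Sp-T\operatorname{tr}S}{2\eta^2}, \tag{12}
$$

which satisfies Eq. (10). Since $b\cdot\nabla V=T\operatorname{tr}S$,

$$
L(b\cdot p)=-\eta\,b\cdot p+p\cdot Sp-T\operatorname{tr}S.
$$

The thermostat part of $L$ multiplies the last term of Eq. (12) by $-2\eta$, so the even terms of $r$ cancel. There remains

$$
r=p\cdot R+\frac1{2\eta^2}\sum_{ijk}\partial_kS_{ij}\big[p_ip_jp_k-T(\delta_{ij}p_k+\delta_{ik}p_j+\delta_{jk}p_i)\big].
$$

The bracket is a Hermite polynomial of degree three, orthogonal to all polynomials of lower degree. Wick's rule gives

$$
\Pi(r^2)\le T|R|^2+\tfrac32T^3\eta^{-4}|\nabla S|^2, \tag{13}
$$

and $\mathcal D[\psi]=(T/\eta)\langle e\cdot b+b\cdot R\rangle$. Integration by parts gives

$$
\langle b\cdot\nabla f\rangle=\langle e\cdot b\rangle,\qquad \langle b\cdot(T\operatorname{div}S-S\nabla V)\rangle=-T\langle|S|^2\rangle .
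$$

Thus $\mathcal D[\psi]=T\mathcal B[b]/\eta$. Since $r$ is odd, Lemma 1 gives both inequalities. ∎

## V. DIFFUSION COEFFICIENT

**Theorem.** *Assume (A)–(D) and fix $\eta>0$. As $T\to0$,*

$$
D=\rho_{gs}D_{act}\,[1+O(T)]+\rho_{ms}D_{kink}\,[1+O(T^2)]. \tag{14}
$$

*The hopping coefficient is*

$$
D_{act}=\frac{a^2\lambda}{2\pi}\sqrt{\frac{\det H_{gs}}{|\det H_b|}}\;e^{-\varepsilon_{act}/T},\qquad \lambda=\sqrt{\omega_b^2+\frac{\eta^2}4}-\frac\eta2 . \tag{15}
$$

*The kink coefficient is*

$$
D_{kink}=\frac{T}{m_{kink}\,[\eta+\alpha(\eta)T]},\qquad \alpha(\eta)=\frac{\oint A\,ds/h}{\oint ds/h}, \tag{16}
$$

*where $m_{kink}$ is given by Eq. (9) and*

$$
A=\frac1\eta\Big(\frac{h'}h\Big)^2+2\eta\sum_{(j,k)\ne(0,0)}\frac{(H'_{jk})^2}{(\omega_j^2+\omega_k^2)\,[(\omega_j^2-\omega_k^2)^2+2\eta^2(\omega_j^2+\omega_k^2)]}. \tag{17}
$$

*The sum runs over ordered pairs with $0\le j,k\le n-1$.*

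To prove the theorem we construct one trial function for Lemma 1. Its part outside $\mathcal T$ gives the hopping term, and its part inside gives the kink term.

### A. Separation of the two pathways

Let $\chi(q)$ be a smooth cutoff supported in the saddle box and equal to one near $q_b$. Assumption (D) remains true when $E_*$ is lowered toward $E_c$. We may therefore suppose that $V_0>E_*$ near the boundary of $\mathcal T$ and on the part of the disc $\xi=0$ where $\chi\ne1$.

Fix $E_c<E_1<E_2<E_*$. Let $\vartheta$ be a smooth function of $V_0$, equal to one below $E_1$ and to zero above $E_2$.

We call a contribution to $Z\langle\cdot\rangle$ *negligible* if it is $O(e^{-E/T})$ for some $E>E_c$. By Eq. (8), the errors in Eq. (14) absorb such terms. Our trial functions and their derivatives will be bounded by polynomials in $|p|$ and $1/T$. The region $V_0\ge E_1$ is therefore negligible.

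Let $\mathcal O$ be the set $\{V_0<E_*\}$ with the tube and the disc removed. By (D), $dX$ has a single-valued primitive $\tilde X$ on $\mathcal O$. It is bounded on $\{V_0\le E_2\}$, because this set, cut along the disc, is compact.

If $\varepsilon_{act}\ge E_*$, we take $\psi=-\vartheta\tilde X$ outside $\mathcal T$. Then $\bar\psi=0$ there, and $r=0$ wherever $V_0<E_1$. Both this region and $Z\rho_{gs}D_{act}$ are negligible. In the next subsection we may thus assume $\varepsilon_{act}<E_*$.

### B. Hopping

We start from Kramers' solution for a parabolic barrier [7]. Put

$$
P=e_b\cdot p,\qquad \kappa=\frac{\lambda}{\omega_b^2}=\frac1{\lambda+\eta},\qquad l^2=\frac{\eta\kappa^2}{\lambda}.
$$

Then $l^2+\kappa^2=\omega_b^{-2}$ and $1-\omega_b^2\kappa^2=\eta\kappa$. Let $F$ be the odd function with derivative

$$
F_1(x)=a\,(2\pi Tl^2)^{-1/2}e^{-x^2/2Tl^2},
$$

and set $\Phi=F(\xi+\kappa P)$. A Gaussian convolution gives

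$$
\Pi(p\Phi)=T\beta(\xi)e_b,\qquad \beta(\xi)=\frac{a\kappa\omega_b}{\sqrt{2\pi T}}\,e^{-\omega_b^2\xi^2/2T}.
$$

We replace this current by one that is exactly conserved. Extend the coordinates $(\xi,\zeta)$ to a thin tube around $\Gamma_{act}$, disjoint from $\mathcal T$. After one circuit $\zeta$ may be changed by a constant orthogonal matrix, which affects neither $\partial_\xi$ nor $|\zeta|$. Let $J$ be the Jacobian of $(\xi,\zeta)\mapsto q$, and let $\chi_\perp(|\zeta|)$ be a cutoff supported in this tube and equal to one near its axis. Define $b_{act}$ by

$$
e^{-V/T}b_{act}=\beta(0)\,\chi_\perp\,e^{-(\varepsilon_{act}+|\zeta|^2/2)/T}\,\frac{J(q_b)}{J}\,\partial_\xi q. \tag{18}
$$

The right side is divergence free, because $J$ times its $\xi$ component is independent of $\xi$. We make the tube so thin that, outside the region $\chi=1$, the potential in it stays below $\varepsilon_{act}$ by a fixed amount.

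Outside $\mathcal T$ take

$$
\psi=\vartheta\Big\{-\tilde X+\chi\Big[\Phi-\frac a2\operatorname{sgn}\xi-\beta P\Big]\Big\}+b_{act}\cdot p. \tag{19}
$$

Following $\Gamma_{act}$ once around shows that $-\tilde X$ jumps by $+a$ across the disc. The sign function cancels this jump, so $\psi$ is smooth. Moreover $\Pi(p\psi)=Tb_{act}$, so Eq. (10) holds.

The integral of $e\cdot b_{act}\,e^{-V/T}$ is the winding $a$ times the flux of the current (18). Since $J(q_b)=\omega_b|\det H_b|^{-1/2}$, the contribution to $Z\langle v\bar\psi\rangle$ is

$$
\frac{a^2\lambda}{2\pi}\,\frac{(2\pi T)^{n/2}}{\sqrt{|\det H_b|}}\,e^{-\varepsilon_{act}/T}, \tag{20}
$$

up to a negligible term. By Eq. (8) this equals $Z\rho_{gs}D_{act}[1+O(T)]$.

It remains to bound the terms containing $r$. Call a function $f$ on the saddle box *localized* if

$$
f^2\,e^{-(|p|^2/2+V-\varepsilon_{act})/T}\le C\,e^{-c(\xi^2+|\zeta|^2+|p|^2)/T}
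$$

with $c,C>0$ independent of $T$. This property is preserved by $\Pi$ (by Jensen's inequality), by momentum reversal, and by multiplication by polynomials in the scaled variables $(\xi,\zeta,p)/\sqrt T$. We need three localized functions.

1. The function $\sqrt T\beta$ is localized by Eq. (3).
2. The function $\sqrt T F_1(\xi+\kappa P)$ is localized. Indeed, the form $2l^{-2}(\xi+\kappa P)^2+P^2-\omega_b^2\xi^2$ has a positive $P^2$ coefficient and determinant $\omega_b^2$, so it is positive definite.
3. The function $\Phi-\frac a2\operatorname{sgn}\xi$ is localized. Where $\xi+\kappa P$ has the sign of $\xi$, this follows from item 2 and the Gaussian tail bound. Elsewhere the function is bounded and $|\xi|\le\kappa|P|$, so $P^2-\omega_b^2\xi^2\ge\eta\kappa P^2$.

Hence the part of the box outside a fixed neighborhood of $q_b$ contributes negligibly to $Z\langle r^2\rangle$ and $Z\langle\bar\psi^*r\rangle$. Outside the box, where $V_0<E_1$, we have $\bar\psi=b_{act}\cdot p$ and $r=L(b_{act}\cdot p)$. After averaging over $p$, the integrands are $O(T^{-k}e^{(V-2\varepsilon_{act})/T})$ in the tube, for some $k$, and zero elsewhere. They too are negligible.

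Near $q_b$ we may replace all cutoffs by one. Then

$$
X+\psi=\text{const}+\Phi+\beta\,p\cdot g,\qquad g=\frac{J(q_b)}J\,\partial_\xi q-e_b,
$$

and $g$ vanishes at $q_b$. The definitions of $\kappa$ and $l$ give

$$
r=F_1(\xi+\kappa P)\big[p\cdot(\nabla\xi-e_b)-\kappa(e_b\cdot\nabla V+\omega_b^2\xi)\big]+L(\beta\,p\cdot g).
$$

The square bracket vanishes to second order at $(q_b,0)$. In the scaled variables, Taylor's formula therefore yields

$$
r=\sqrt T\,r_1+T\,r_2,\qquad \bar\psi=\bar\Phi+\sqrt T\,\psi_1,
$$

with $r_1,r_2,\bar\Phi,\psi_1$ localized. Under inversion of all scaled variables, $r_1$ is even and $\bar\Phi$ is odd. The Gibbs weight is even, apart from a relative correction $O(\sqrt T)$ from $J$.

The term of order $\sqrt T$ in $\langle\bar\psi^*r\rangle$ thus vanishes. Both $Z\langle\bar\psi^*r\rangle$ and $Z\langle r^2\rangle$ are $O(T)$ times the expression (20).

### C. Kink motion

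Inside $\mathcal T$ we use a function of the form (12). We shall choose $b$ and $f$ so that $R=O(|z|^2+T)$.

*A conserved current.* Taylor's formula gives $V_0=\varepsilon_{ms}+\frac12z\cdot\mathsf M(s,z)z$, with $\mathsf M$ smooth and symmetric and $\mathsf M(s,0)=H_\perp$. In this subsection let $\zeta=\mathsf M^{1/2}z$, expressed in a parallel orthonormal normal frame, and let $J$ be the Jacobian of $(s,\zeta)\mapsto q$. Then $V_0=\varepsilon_{ms}+|\zeta|^2/2$. As before, the constant orthogonal change of frame after one circuit is harmless. The field

$$
b_0=c_0\,e^{w}J^{-1}\,\partial_sq\big|_\zeta
$$

satisfies $b_0\cdot\nabla V_0=0$ and $\operatorname{div}(e^{-V/T}\vartheta b_0)=0$. On $\Gamma$ we have $J=(\omega_1\cdots\omega_{n-1})^{-1}$, so $b_0=U'\tau$ there.

Let $K=\nabla b_0$ on $\Gamma$. Then $K\tau=(U'\tau)'$. Differentiating $b_0\cdot\nabla V_0=0$ twice gives $HK+K^{\mathsf T}H=-U'H'$. By Eq. (7), the matrix $C=K-U'B$ obeys

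$$
C\tau=0,\qquad HC+C^{\mathsf T}H=0.
$$

It follows that $C=Y^0H$ for a smooth antisymmetric matrix $Y^0$. Explicitly, $Y^0_{jk}=C_{jk}/\omega_k^2$ for $k\ge1$, and the remaining column is fixed by antisymmetry.

*The inertial correction.* Define an antisymmetric matrix by

$$
Y_{jk}=-2U'B_{jk}\Delta_{jk}/d_{jk},\qquad Y_{00}=0.
$$

Extend $\Lambda=Y-Y^0$ to $\mathcal T$ as a function of $s$ alone, and set

$$
b=\vartheta b_0+\vartheta\Lambda\nabla V-T\operatorname{div}(\vartheta\Lambda). \tag{21}
$$

The last two terms equal $-Te^{V/T}\operatorname{div}(e^{-V/T}\vartheta\Lambda)$. Since $\Lambda$ is antisymmetric, $\operatorname{div}(e^{-V/T}b)=0$ exactly.

Where $\vartheta=1$, the expansion $\nabla V=Hz+O(|z|^2+T)$ gives

$$
b=\nabla u+YHz+O(|z|^2+T),\qquad S=S^0+O(|z|+T),\qquad \nabla S=O(1). \tag{22}
$$

Here $S^0$ is the symmetric part of $U'B+YH$. Thus $S^0_{00}=U'B_{00}$, and for the other elements

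$$
S^0_{jk}=U'B_{jk}+\tfrac12Y_{jk}\Delta_{jk}=2\eta^2U'B_{jk}\sigma_{jk}/d_{jk}.
$$

Now consider $Q=(Y+\eta^{-2}S^0)H$. Since $\sigma_{jk}-\Delta_{jk}=2\omega_j^2$,

$$
Q_{jk}=4U'B_{jk}\,\omega_j^2\omega_k^2/d_{jk},\qquad Q_{00}=0.
$$

Our choice of $Y$ has made $Q$ symmetric, with $Q\tau=0$. Therefore $Qz$ is a gradient up to $O(|z|^2)$. We take

$$
f=X+\vartheta\big(u-X+\tfrac12z\cdot Qz\big).
$$

Where $\vartheta=1$ this gives

$$
R=(Q-YH-\eta^{-2}S^0H)z+O(|z|^2+T)=O(|z|^2+T).
$$

By Eq. (13), the tube contributes $\rho_{ms}O(T^3)$ to $\langle r^2\rangle$, apart from negligible terms.

*Evaluation.* The field $b$ has compact support in $\mathcal T$, so the integrations by parts of Lemma 2 hold within the tube. Its contribution to $\mathcal D[\psi]$ is thus $T\mathcal B[b]/\eta$. Since $u-X$ is single valued, $\langle e\cdot b\rangle=\langle\nabla u\cdot b\rangle$. Completing the square gives

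$$
\mathcal B[b]=\rho_{ms}\big\langle|\nabla u|^2-|b-\nabla u|^2-T\eta^{-2}|S|^2\big\rangle_{ms}. \tag{23}
$$

By Eq. (22) and the Laplace rules of Sec. III, the two subtracted terms have total mean

$$
T\,\frac{\oint h\,\big[\operatorname{tr}(YHY^{\mathsf T})+\eta^{-2}|S^0|^2\big]\,ds}{\oint h\,ds}+O(T^2).
$$

Antisymmetry gives $\operatorname{tr}(YHY^{\mathsf T})=\frac12\sum_{jk}\sigma_{jk}Y_{jk}^2$. For $(j,k)\ne(0,0)$,

$$
\tfrac12\sigma_{jk}Y_{jk}^2+\eta^{-2}(S^0_{jk})^2
=U'^2B_{jk}^2\,\frac{2\sigma_{jk}\Delta_{jk}^2+4\eta^2\sigma_{jk}^2}{d_{jk}^2}
=\frac{2U'^2(H'_{jk})^2}{\sigma_{jk}d_{jk}}.
$$

Adding the $(0,0)$ term, we find that the square bracket in the integral equals $U'^2A/\eta$. Finally, $hU'^2=c_0^2/h$, and Eq. (9) gives $\oint hU'^2ds/\oint h\,ds=m_{kink}^{-1}+O(T)$. Hence, apart from negligible terms,

$$
\frac T\eta\,\mathcal B[b]=\frac{\rho_{ms}T}{m_{kink}\,\eta}\Big[1-\frac{\alpha T}{\eta}+O(T^2)\Big]=\rho_{ms}D_{kink}\,[1+O(T^2)].
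$$

The trial functions inside and outside $\mathcal T$ both vanish near its boundary. Together they form a function in $\mathcal C$ satisfying Eq. (10), and their contributions to $\mathcal D[\psi]$ and $\langle r^2\rangle$ add. Lemma 1 now gives Eq. (14). ∎

## VI. DISCUSSION

The barrier for entering the first layer does not appear in the theorem. Its saddle lies strictly above the kink valley, so it belongs to the negligible region. This proves the statement of BDP that the solitonic pathway has activation energy $\varepsilon_{ms}$.

The prefactor is now determined as well. If $\varepsilon_{ms}<\varepsilon_{act}$, Eqs. (8), (9) and (14) give

$$
D=\frac{a^2}{\eta}\sqrt{\frac{T}{2\pi}}\;\frac{\sqrt{\det H_{gs}}}{\oint ds/h}\;e^{-\varepsilon_{ms}/T}\,[1+O(T)]. \tag{24}
$$

When the PN barrier is much smaller than $T$, the prefactor is proportional to $\sqrt T$. A two-level estimate of $\rho_{ms}$ would give $T$, because it omits the translational entropy of the kink. If instead $\varepsilon_{act}<\varepsilon_{ms}$, hopping dominates at sufficiently low temperature. At equal energies the kink term is smaller only by a factor of order $\sqrt T$, and Eq. (14) resolves both terms.

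Equation (17) separates the thermal friction into four nonnegative parts.

1. The term $(h'/h)^2/\eta$ comes from the free-energy corrugation along the valley. For a straight valley with constant $H$, it is the only term. Equation (9) then gives the Lifson–Jackson factor [14] at leading order, and $\alpha$ gives the familiar one-dimensional inertial correction [15].
2. Terms with one zero index add up to $4\eta\sum_{j\ge1}(\tau')_j^2/(\omega_j^2+2\eta^2)$. They make $\alpha$ strictly positive whenever the valley is curved, even without a PN barrier.
3. For a simple frequency, the diagonal term is $(\omega_j'/\omega_j)^2/\eta$. It describes the relaxation of a vibration whose frequency changes as the kink moves.
4. The remaining terms describe transfer between different vibrational modes.

Formally, for a continuous spectrum and $\eta\to0$, the last part tends to

$$
\frac\pi4\sum_{jk}\frac{(H'_{jk})^2}{\omega_j^{4}}\,\delta(\omega_j-\omega_k).
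$$

This is a friction-independent phonon drag of the kind discussed in Ref. [5]. That limit is not part of our theorem.

For a finite ring, $\alpha$ cannot be a nonzero constant independent of friction. Equation (17) shows that $\alpha/\eta$ is nonincreasing in $\eta$, while $\eta\alpha$ is nondecreasing and bounded. The slope fitted by BDP also contains a static part, because they kept the mass independent of temperature. If Laplace's expansion of Eq. (9) is $m_{kink}=m_0[1+\mu T+O(T^2)]$, their slope corresponds to $\alpha(\eta)+\mu\eta$, with $\mu$ independent of friction.

The theorem has two limitations. First, assumptions (A)–(D) formalize the numerically determined landscape of Ref. [3]; we have not proved them for its parameter values. Second, the error constants depend on the potential, the ring length and $\eta$. We have not evaluated Eq. (17) numerically, and we do not claim that all the temperatures simulated by BDP lie in the asymptotic range. The bounds (11) need neither the landscape assumptions nor low temperature, and involve only equilibrium averages.

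## VII. CONCLUSION

We have derived the two-pathway law of solitonic-exchange diffusion from the inertial equations of motion of the atoms. The hopping term carries the many-body Kramers–Langer prefactor. The kink term is determined through its first thermal correction, with relative error $O(T^2)$ at every fixed friction. The two constants that previously had to be fitted to dynamical simulations are given by Eqs. (9), (16) and (17), in terms of the potential energy surface and the atomic friction.
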